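\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathrm M}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ep}{\varepsilon}
\newcommand{\CA}{$C^*$-algebra}
\DeclareMathOperator{\Dur}{Dur}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Determinant rank and the adjugate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a unital \CA\ and let $CU(A)$ be the closed commutator subgroup of
$U_0(A)$. Gong, Lin and Xue proved that the maps
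$U_0(A)/CU(A)\to U_0(\M_n(A))/CU(\M_n(A))$ are isomorphisms for algebras of
stable rank one and for several other classes, but that a certain homogeneous
algebra over $S^4$ has determinant rank two. We give short proofs of these
results. In the example the kernel is generated by the scalar $-1$. We deduce
this from Bott periodicity and the formula $a\operatorname{adj}(a)=\det(a)1$ for
$2\times2$ matrices, without using any higher homotopy group of $S^3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a unital \CA, with unitary group $U(A)$. We write $U_0(A)$ for the
identity component of $U(A)$, and $CU(A)$ for the closed subgroup generated by
commutators of elements of $U_0(A)$. The quotient
$$G(A)=U_0(A)/CU(A)$$
is a Hausdorff abelian group, which we write additively. Thomsen \cite{Th}
computed it by means of the determinant of de la Harpe and Skandalis \cite{HS},
and it has been used in classification since the work of Nielsen and Thomsen
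\cite{NT}. To measure how it changes on passing to matrices, Gong, Lin and Xue
\cite{GLX} made the following definition.

\begin{Def}
For $m\le n$, let $i_A^{(m,n)}\colon G(\M_m(A))\to G(\M_n(A))$ send $[u]$ to
$[\diag(u,1_{n-m})]$. The \emph{determinant rank} $\Dur(A)$ is the least $m$
such that $i_A^{(m,n)}$ is bijective for every $n>m$, or $\infty$ if there is no
such $m$.
\end{Def}

They proved that these maps are always surjective. They showed that $\Dur(A)=1$
if $A$ has stable rank one, real rank zero or no tracial state, if $A$ is an
inductive limit of finite direct sums of algebras $\M_n(C(X))$, and if $A$ is one
of the simple algebras of Villadsen \cite{V} or Blackadar \cite{B1}. Their final
theorem \cite[Theorem 5.13]{GLX}, which has the longest proof, says that
$$\Dur\big(P\M_4(C(S^4))P\big)=2,$$
where $P$ is a rank two projection of class $(2,1)$ in
$K_0(C(S^4))\cong\Z\oplus\Z$. We reprove all of these statements, using no result
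of \cite{GLX}. The supplementary results there, such as those on quotients,
corners and hereditary subalgebras, are not treated.

The main simplification is in the last theorem. The original proof compares the
square of a loop of unitaries with a scalar loop, and must then show that loops of
determinant one vanish in $K$-theory. That step uses $\pi_4(S^3)$ and $\pi_5(S^3)$,
smooth approximation of sections of an $SU(2)$-bundle, and several homotopy
constructions. Thomsen's theorem is then needed to return to $G(A)$. We reach the
same parity contradiction by multiplying the loop by its \emph{adjugate} instead of
by itself. The product is then equal to a scalar loop, so that step disappears.
The argument also applies directly to the unitary $-1$, so neither Thomsen's
theorem nor the de la Harpe--Skandalis determinant is needed. The complete proof
consists of Lemma \ref{exp}, Propositions \ref{onto} and \ref{hom}, and
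Section \ref{example}.

We claim no novelty for the topological fact underlying Lemma \ref{minus}. It is a
form of Bott's computation of the Samelson product
$\pi_1(U(2))\times\pi_3(U(2))\to\pi_4(U(2))$ in \cite{Bo}. It is also related to
Schwarzenberger's congruence $c_1c_2\equiv0\pmod 2$ for rank two bundles (see
\cite{AR}), and to parity phenomena in gauge theory \cite{AMR}. The adjugate is the
algebraic form of the classical isomorphism $V\cong V^*\otimes\det V$ for such
bundles. What we add is the direct argument, which we have not seen elsewhere.

For the positive results the ideas are classical. We extract from
\cite[Section 3]{Th} the small part that is needed and prove it, obtaining one
criterion (Proposition \ref{crit}) for all the remaining cases. For stable rank one
we apply Rieffel's Euclidean algorithm \cite{R1} directly to loops, so that no
estimate of connected stable rank is quoted. For real rank zero we use Zhang's
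method of splitting projections \cite{Z}.

\section{Preliminaries}

Throughout, $A$ is a unital \CA\ and $T(A)$ is its set of tracial states. For
$a\in\M_n(A)$ put $\Tr a=\sum_j a_{jj}\in A$. Define
$$\ep\colon A_{s.a.}\to G(A),\qquad \ep(a)=[\exp(2\pi ia)].$$
The following lemma goes back to \cite{CP} and \cite{Th}.

\begin{Lem}\label{exp}
The map $\ep$ is a continuous surjective homomorphism. If $\tau(a)=0$ for every
$\tau\in T(A)$, then $\ep(a)=0$.
\end{Lem}

\begin{proof}
By the Lie product formula, $\exp(2\pi i(a+b))$ is the limit of the unitaries
$\big(\exp(2\pi ia/k)\exp(2\pi ib/k)\big)^k$, all of which have class
$\ep(a)+\ep(b)$. So $\ep$ is a homomorphism. It is clearly continuous, and it is
onto because exponentials generate $U_0(A)$.

The closed subgroup $\ker\ep$ contains $vbv^*-b$ for all $v\in U_0(A)$ and
$b\in A_{s.a.}$. These elements form a set stable under real scalars, so $\ker\ep$
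contains their closed real span. If $\ep(a)\neq0$, the Hahn--Banach theorem
therefore gives a bounded hermitian functional $f$, invariant under conjugation by
$U_0(A)$, with $f(a)\ne0$. By uniqueness of the Jordan decomposition, $f_+$ and
$f_-$ are invariant too. Differentiating $f_\pm(e^{itb}xe^{-itb})$ at $t=0$ shows
that they are traces, and one of them is nonzero at $a$.
\end{proof}

The tracial states of $\M_n(A)$ are the maps $\frac1n\tau\circ\Tr$ with
$\tau\in T(A)$. Applying the lemma in $\M_n(A)$ to $h-\diag(\Tr h,0_{n-1})$ gives
\begin{equation}\label{corner}
[\exp(2\pi ih)]=i_A^{(1,n)}\big(\ep(\Tr h)\big)\qquad(h\in\M_n(A)_{s.a.}).
\end{equation}

\begin{NN}\label{bott}
Unless otherwise stated, a \emph{loop} is a continuous loop of unitaries based at
$1$. Let $\Pi(A)=\varinjlim_n\pi_1(U(\M_n(A)))$. This group is abelian, and its
addition is induced by pointwise multiplication. Bott periodicity
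\cite[Chapter 9]{B2} states that
$$\beta\colon K_0(A)\to\Pi(A),\qquad \beta([p])=[\,t\mapsto\exp(2\pi itp)\,],$$
is an isomorphism.
\end{NN}

\begin{Def}
A path $\xi\colon[0,1]\to U(\M_n(A))$ with $\xi(0)=1$ is homotopic, with fixed
endpoints, to a path
$$t\mapsto\exp(2\pi ith_1)\cdots\exp(2\pi ith_k),\qquad h_j\in\M_n(A)_{s.a.}.$$
To see this, subdivide $[0,1]$ and take logarithms. Put
$$\Delta(\xi)=\ep\Big(\sum_j\Tr h_j\Big)\in G(A).$$
For $\tau\in T(A)$, the integral $\frac1{2\pi i}\int_0^1\tau(\Tr(\eta'\eta^*))\,dt$
of a piecewise smooth unitary path $\eta$ depends only on its homotopy class with
fixed endpoints \cite[Lemme 1]{HS}. On the displayed path it equals
$\tau(\sum_j\Tr h_j)$. By Lemma \ref{exp}, $\Delta(\xi)$ is thus well defined and
homotopy invariant. From the definition, $\Delta$ is additive under pointwise
products, is unchanged by $\xi\mapsto\diag(\xi,1)$, and satisfies
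\begin{equation}\label{diagonal}
\Delta(\diag(\xi_1,\dots,\xi_n))=\sum_j[\xi_j(1)]
\end{equation}
for paths $\xi_j$ in $U(A)$ starting at $1$.
\end{Def}

\section{Determinant rank one}

\begin{Prop}\label{onto}
Every map $i_A^{(m,n)}$ is surjective, and $\Dur(A)\le r$ if and only if
$\Dur(\M_r(A))=1$. If $T(A)=\emptyset$, then $\Dur(A)=1$.
\end{Prop}

\begin{proof}
By \eqref{corner}, $i_A^{(1,n)}$ is onto, and hence so is $i_A^{(m,n)}$.
If a composite of surjections is injective, so is each factor. Thus
$\Dur(A)\le r$ exactly when all the maps $i_A^{(r,rk)}=i_{\M_r(A)}^{(1,k)}$ are
injective. If $T(A)=\emptyset$, then $G(A)=0$ by Lemma \ref{exp}.
\end{proof}

Let $B=Q\M_r(C(X))Q$, where $X$ is compact Hausdorff and $Q$ is a nowhere vanishing
projection. An element $b\in B$ acts on the range of $Q(x)$ for each $x\in X$, so it
has a fibrewise trace $\tr b$ and determinant $\det b$ in $C(X)$. Every tracial
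state of $B$ has the form $b\mapsto\int\tr b\,d\mu$ for a measure $\mu$ on $X$.
By Lemma \ref{exp}, $\ep(b)$ depends only on $\tr b$.

\begin{Prop}\label{hom}
Suppose that $B$ contains a projection $e$ of rank one at every point. Then
$CU(B)=\{u\in U_0(B):\det u=1\}$ and $\Dur(B)=1$. In particular
$\Dur(\M_n(C(X)))=1$.
\end{Prop}

\begin{proof}
Elements of $CU(B)$ have determinant one. Conversely, let $u\in U_0(B)$ have
determinant one, and write $[u]=\ep(b)$. Then $\exp(2\pi i\tr b)=\det u=1$, so
$\tr b$ is integer valued. Hence $[u]=\ep((\tr b)e)=[1]$. Finally, if
$u\in U_0(B)$ and $\diag(u,1_{n-1})\in CU(\M_n(B))$, then $\det u=1$, so
$u\in CU(B)$.
\end{proof}

\begin{Prop}\label{crit}
The following are equivalent:
\begin{enumerate}
\item $\Dur(A)=1$;
\item $\ep(\Tr p)=0$ for every $n$ and every projection $p\in\M_n(A)$;
\item $\Delta(\xi)=0$ for every $n$ and every loop $\xi$ in $U(\M_n(A))$.
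\end{enumerate}
\end{Prop}

\begin{proof}
Since $\exp(2\pi ip)=1$, (1) implies (2) by \eqref{corner}. Since $\beta$ is
onto, (2) implies (3). Assume (3). For $u\in U_0(\M_n(A))$, the element
$d(u)=\Delta(\xi)$ does not depend on the path $\xi$ from $1$ to $u$. The map $d$
is a homomorphism, and it is continuous because $d(\exp(2\pi ih))=\ep(\Tr h)$.
As $G(A)$ is Hausdorff and abelian, $d$ vanishes on $CU(\M_n(A))$. By
\eqref{diagonal}, it induces a left inverse of $i_A^{(1,n)}$.
\end{proof}

Note that $\ep(\Tr p)$ depends only on the equivalence class of $p$, by
Lemma \ref{exp}.

\begin{Cor}\label{limit}
Let $A=\varinjlim A_k$, with $A$ and all $A_k$ unital. If $\Dur(A_k)\le r$ for all
$k$, then $\Dur(A)\le r$. In particular, $\Dur(A)=1$ if each $A_k$ is a finite
direct sum of algebras $\M_n(C(X))$.
\end{Cor}

\begin{proof}
By Proposition \ref{onto} we may assume $r=1$. The maps $A_k\to A$ are eventually
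unital, and then send $CU(A_k)$ into $CU(A)$. Each projection over $A$ is
equivalent to the image of a projection over some such $A_k$. So condition (2) of
Proposition \ref{crit} passes to $A$. For the last assertion, apply
Proposition \ref{hom} to $A_k$, taking for $X$ a disjoint union.
\end{proof}

\begin{thm}
If $A$ has real rank zero, then $\Dur(A)=1$.
\end{thm}

\begin{proof}
We prove by induction on $n$ that $\ep(\Tr p)=0$ for projections $p\in\M_n(A)$.
This is clear for $n=1$. For $n>1$ let $f=\diag(1,0_{n-1})$. Real rank zero passes
to matrix algebras and corners \cite{BP}, so $p\M_n(A)p$ contains a self-adjoint
element $y$ of finite spectrum with $\|y-pfp\|<1/4$. Its spectral projection
$q\le p$ for $[1/2,\infty)$ satisfies
$$qfq\ge\tfrac14q,\qquad (p-q)(1-f)(p-q)\ge\tfrac14(p-q).$$
Hence $q$ is equivalent to a subprojection of $f$, and $p-q$ to a subprojection of
$1-f$. The induction hypothesis applies to both.
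\end{proof}

\begin{thm}\label{sr}
If $A$ has stable rank one, then $\Dur(A)=1$.
\end{thm}

\begin{proof}
We first show that every path component $\Gamma$ of $\GL_n(C(\T,A))$ contains a
diagonal matrix. Being open, $\Gamma$ contains matrices of Laurent polynomials over
$A$. Say that $\sum_{j=r}^sa_jz^j$, with $a_r,a_s\ne0$, has length $s-r+1$, and
that $0$ has length $0$. Choose a polynomial matrix in $\Gamma$ whose first column
has least total length.

Suppose that this column has two nonzero entries $f$ and $g$, with $f$ no longer
than $g$. A small perturbation makes the leading coefficient of $f$ invertible,
without changing lengths or leaving $\Gamma$. Then $g-cz^kf$ is shorter than $g$
for suitable $c\in A$ and $k\in\Z$. Elementary matrices are connected to $1$, so
this row operation stays in $\Gamma$, contradicting minimality.

Thus the column has only one nonzero entry $f$. Permutation matrices are connected
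to $1$, so we may put $f$ at the top. Each $f(z)$ is left invertible and is a limit
of invertibles, hence is invertible. Column operations now clear the rest of the
first row, and induction on $n$ proves the claim.

So a loop $\xi$ in $U(\M_n(A))$ is joined to a diagonal element by a path in
$\GL_n(C(\T,A))$. Apply $x\mapsto x(x^*x)^{-1/2}$ to this path, and multiply each
resulting function on $\T$ by the adjoint of its value at the base point. This
gives a based homotopy from $\xi$ to a diagonal unitary loop. By \eqref{diagonal},
$\Delta(\xi)=0$, and Proposition \ref{crit} applies.
\end{proof}

\section{The simple \CA s of Villadsen and Blackadar}

Both families are covered by Corollary \ref{limit}, once we recall their building
blocks. The same descriptions are used in \cite[Section 4]{GLX}.

\begin{Cor}
The simple AH-algebras of higher stable rank constructed in \cite{V} have
determinant rank one.
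\end{Cor}

\begin{proof}
Each is a unital inductive limit of algebras $Q_k\M_{r_k}(C(X_k))Q_k$. The first of
these is commutative, and each connecting map has a summand
$f\mapsto(f\circ\pi_k)\otimes\theta$, where $\pi_k\colon X_{k+1}\to X_k$ is
continuous and $\theta$ is a rank one projection. By induction, every block
contains a rank one projection. Apply Proposition \ref{hom} and
Corollary \ref{limit}.
\end{proof}

\begin{Cor}
The simple unital projectionless \CA s constructed in \cite{B1} have determinant
rank one.
\end{Cor}

\begin{proof}
They are inductive limits of mapping tori
$$B_\sigma=\{f\in C([0,1],B):f(1)=\sigma(f(0))\},$$
where $\sigma$ is an automorphism of a unital AF-algebra $B$. By Theorem \ref{sr}
and Corollary \ref{limit}, it suffices to approximate any $f\in B_\sigma$ by
invertibles. After adding $(1-t)b+t\sigma(b)$ for a small $b\in B$, we may assume
that $f(0)$ and $f(1)$ are invertible. Invertibles are dense in $C([0,1],F)$ for
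finite-dimensional $F$ \cite{R1}, and hence in $C([0,1],B)$. Choose invertible
$g_k\to f$ in $C([0,1],B)$. For large $k$ and $j=0,1$, put
$a_{k,j}=\log(g_k(j)^{-1}f(j))$, so that $a_{k,j}\to0$. The invertible functions
$g_k(t)\exp((1-t)a_{k,0}+ta_{k,1})$ have the same endpoint values as $f$, so they
lie in $B_\sigma$, and they converge to $f$.
\end{proof}

\section{A \CA\ with $\Dur(A)=2$}\label{example}

\begin{NN}\label{setup}
Recall that $K_0(C(S^4))\cong\Z\oplus\Z$, where the first coordinate is the rank and
$(1,0)$ is the class of the trivial line bundle. Let $P\in\M_4(C(S^4))$ be a rank
two projection of class $(2,1)$, and from now on let
$$A=P\M_4(C(S^4))P.$$
This is a full corner, so $K_0(A)=\Z\oplus\Z$ with $[1_A]=(2,1)$. Every line bundle
over $S^4$ is trivial, because maps $S^3\to\T$ are null-homotopic. So every rank
one projection in $\M_n(A)$ has class $(1,0)$.

There is such a projection $e$ in $\M_2(A)$. Indeed, the range $E$ of $P$ is trivial
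over each closed hemisphere. It therefore has global sections $s_1$ and $s_2$ with
no zeros on the upper and the lower hemisphere, respectively. Let $e$ be the
projection onto the line in $E\oplus E$ spanned by $(s_1,s_2)$. Then $[e]$ and
$[1_A]$ form a basis of $K_0(A)$.
\end{NN}

\begin{NN}
For $a\in A$, put $a^\sharp=(\tr a)1_A-a$. In each fibre this is the adjugate,
$$\begin{pmatrix}x&y\\z&w\end{pmatrix}^{\sharp}
=\begin{pmatrix}w&-y\\-z&x\end{pmatrix}.$$
Hence $\sharp$ is linear, preserves $1$, adjoints and $\tr$, and reverses products.
Moreover,
\begin{equation}\label{adj}
aa^\sharp=(\det a)1_A\qquad(a\in A).
\end{equation}
Extend $\sharp$ to $\M_n(A)$ by $(a^\sharp)_{jk}=(a_{kj})^\sharp$. The extension is
again linear, preserves $1$, adjoints and $\tr$, and reverses products. It commutes
with $a\mapsto\diag(a,1)$.
\end{NN}

\begin{Lem}\label{same}
For every loop $\xi$ in $U(\M_n(A))$, we have $[\xi^\sharp]=[\xi]$ in $\Pi(A)$.
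\end{Lem}

\begin{proof}
Since $\Pi(A)$ is abelian, $\sharp$ induces an endomorphism of it. This sends
$\beta([p])$ to $\beta([p^\sharp])$, because
$\exp(2\pi itp)^\sharp=\exp(2\pi itp^\sharp)$. Now $1_A^\sharp=1_A$. Also
$e^\sharp$ is a projection with $\tr e^\sharp=1$, so $[e^\sharp]=[e]$ by
\ref{setup}. Thus the endomorphism fixes $\beta([1_A])$ and $\beta([e])$, which
generate $\Pi(A)$.
\end{proof}

\begin{Lem}\label{minus}
The unitary $-1_A$ does not belong to $CU(A)$.
\end{Lem}

\begin{proof}
Suppose that it does. Then $-1_A=\exp(ih)v$, where $v$ is a product of commutators
of elements of $U_0(A)$, and $h\in A_{s.a.}$ has norm less than $\pi$. Taking
determinants shows that $\tr h$ has values in $2\pi\Z$. As $|\tr h|<2\pi$, we get
$\tr h=0$. Deform $h$ linearly to $0$, and deform each unitary occurring in the
commutators to $1_A$. This yields a path $g$ in $U(A)$ with
$$g(0)=1_A,\qquad g(1)=-1_A,\qquad \det g(t)=1.$$
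Then $\xi(t)=e^{\pi it}g(t)$ is a loop, and by \eqref{adj},
$$\xi(t)\,\xi(t)^\sharp=e^{2\pi it}1_A.$$
Lemma \ref{same} gives $2[\xi]=\beta([1_A])$. Since $\beta$ is an isomorphism,
$(2,1)$ is divisible by $2$ in $\Z\oplus\Z$, a contradiction.
\end{proof}

\begin{thm}
Let $A=P\M_4(C(S^4))P$ be as in \ref{setup}. Then $\Dur(A)=2$. For every $n\ge2$,
the kernel of $i_A^{(1,n)}$ has order two and is generated by $[-1_A]$.
\end{thm}

\begin{proof}
For $n\ge2$, the algebra $\M_n(A)$ contains a rank one projection, so
Proposition \ref{hom} applies to it. In particular $\Dur(\M_2(A))=1$, and
$\Dur(A)\le2$ by Proposition \ref{onto}. The unitary $\diag(-1_A,1_{n-1})$ is
connected to $1$ and has determinant one, so it lies in $CU(\M_n(A))$. By
Lemma \ref{minus}, $[-1_A]$ is a nonzero element of $\ker i_A^{(1,n)}$. Hence
$\Dur(A)=2$.

Finally, if $\ep(a)$ is in this kernel, then $\exp(2\pi i\tr a)=1$. So $\tr a$ is a
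constant integer $m$, and $\ep(a)=\ep(\frac m21_A)=[(-1)^m1_A]$.
\end{proof}

\end{document}
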